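\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dl}{\,\mathrm{d}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Proof of the Power Inequality for Quadruples in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
For four points of a metric space, Sch\"otz's \textit{power inequality} turns a Cauchy--Schwarz type bound on squared distances into a bound, with optimal constant, on distances raised to any power between $1$ and $2$. Its original proof is a long case analysis, and a more recent proof needs Ptolemy's inequality or a variant of it as a second hypothesis. We prove the theorem in less than a page, with the original hypothesis and the optimal constant. There are two cases. One is Jensen's inequality, and the other is the inequality of arithmetic and geometric means. The same case distinction yields a stronger bound, which is attained on the real line. It shows that the hypothesis passes from a metric $d$ to $d^a$ for $a\in[\frac12,1]$, which answers a question of Sch\"otz.

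\tableofcontents

\section{Introduction}
Let $(\mc Q,d)$ be a metric space and write $\ol qp:=d(q,p)$. Points $y,z,q,p\in\mc Q$, in this order, satisfy the \textit{nice quadruple inequality} if
\begin{equation}\label{eq:nice}
	\ol yq^2-\ol yp^2-\ol zq^2+\ol zp^2\leq 2\,\ol yz\,\ol qp\,.
\end{equation}
The \textit{power inequality} \cite[Theorem 3]{Sch19} derives from \eqref{eq:nice} a similar bound for the exponents $2a\in[1,2]$. Our aim is a simple proof of this implication.

In an inner product space, \eqref{eq:nice} is the Cauchy--Schwarz inequality. It holds in every Hadamard space \cite[Proposition 2.4]{Stu03}, where it goes back to Reshetnyak, and a geodesic space in which it always holds is CAT(0) \cite{BN08}.

In \cite{Sch19}, the power inequality is the geometric input for convergence rates of power Fr\'echet means in unbounded spaces. The statistical theory of these means is developed further in \cite{Sch25,Sch26b}. While the rate theorems of \cite{Sch19} rest on peeling and chaining, the power inequality takes up the long Appendix G of that article, and the author remarks that a better proof should exist.

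Two later articles treat all nondecreasing convex functions with concave derivative in place of powers. In \cite{Sch24}, only \eqref{eq:nice} is assumed, but the constant obtained for the exponent $2a$ is $4a$ instead of the optimal $8a2^{-2a}$. The \textit{trapezoid comparison inequality} of \cite{Sch26a} recovers the optimal constant in CAT(0) spaces, under a stronger hypothesis on the four points. It is the closest earlier work and is discussed below.

\subsection{Our Contribution}
We do the following.
\begin{enumerate}[label=(\alph*)]
\item We give a short, self-contained proof of the power inequality at full strength, Theorem \ref{thm:power}.
\item Under the same hypothesis, we determine the best bound for each fixed pair of distances $\ol yz$ and $\ol qp$, Theorem \ref{thm:collinear}.
\item We deduce that \eqref{eq:nice} is inherited by the metric $d^a$, Corollary \ref{cor:snowflake}. This was left open in \cite[Section 3.3]{Sch19}.
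\end{enumerate}

The proof in \cite{Sch19} introduces two angles through the law of cosines. It then splits the parameter range into many regions, which are treated with more than twenty lemmas and with derivatives up to order four. The proof in \cite{Sch26a} writes the transformation as a mixture of Huber functions and reduces the claim to an elementary inequality, which is verified in Lean. Besides \eqref{eq:nice}, it requires Ptolemy's inequality or an averaged form of it. Section \ref{ssec:ptolemy} shows that this requirement is a true restriction. To our knowledge, \cite{Sch19} contains the only earlier proof of Theorem \ref{thm:power} as stated.

Our proof uses no angles, no mixture representation, and no result from these articles. We write the left hand side as an integral over two oriented intervals, and ask whether the positively oriented ones alone respect the bound in \eqref{eq:nice}. Either answer leads to the claim in a few lines.

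Theorem \ref{thm:power} and the optimality of its constant are due to Sch\"otz \cite{Sch19}. So is the plan of passing to a statement about real numbers, although our arithmetic form is a different one. The right hand side of Theorem \ref{thm:collinear} occurs, for part of the parameter range, in the merging lemmas of \cite[Appendix G]{Sch19}. Its extremal configuration is a flat version of the symmetric trapezoids of \cite{Sch26a}. For quadruples that also satisfy Ptolemy's inequality, (b) and (c) follow from \cite{Sch26a}. What we add in (b) and (c) is that \eqref{eq:nice} suffices.

\subsection{Outline}
Section \ref{sec:results} states the results and compares their hypothesis with that of \cite{Sch26a}. Section \ref{sec:further} poses a question. Appendix \ref{app:power} is the complete proof of the power inequality. The remaining two appendices concern the stronger bound and optimality, and are not needed for that proof.

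\section{Quadruple Inequalities}\label{sec:results}
\subsection{Power Inequality}
\begin{theorem}[Power Inequality, {\cite[Theorem 3]{Sch19}}]\label{thm:power}
	Suppose that the points $y,z,q,p$ of a metric space satisfy \eqref{eq:nice}. Then, for every $a\in[\frac12,1]$,
	\begin{equation}\label{eq:power}
		\ol yq^{2a}-\ol yp^{2a}-\ol zq^{2a}+\ol zp^{2a}\leq 8a2^{-2a}\,\ol yz^{2a-1}\,\ol qp\,.
	\end{equation}
\end{theorem}
See Appendix \ref{app:power} for the proof. The hypothesis concerns only the given four points in the given order.

The proof explains the constant. Divide the left hand side of \eqref{eq:power} by $2a$. For $a=\frac12$, the result is at most $2\,\ol qp$ by the triangle inequality. For $a=1$, it is at most $\ol yz\,\ol qp$ by \eqref{eq:nice}. Inequality \eqref{eq:power} is the geometric interpolation
\begin{equation*}
	(2\,\ol qp)^{2-2a}\,(\ol yz\,\ol qp)^{2a-1}
\end{equation*}
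of these two bounds. If $\ol yq\geq\ol yp$ and $\ol zp\geq\ol zq$, this interpolation is Jensen's inequality. An obstacle arises only when the two differences have opposite signs, and there the bound is so generous that a crude estimate is enough.

\subsection{Collinear Bound}
\begin{theorem}[Collinear Bound]\label{thm:collinear}
	Under the assumptions of Theorem \ref{thm:power},
	\begin{equation}\label{eq:collinear}
		\ol yq^{2a}-\ol yp^{2a}-\ol zq^{2a}+\ol zp^{2a}
		\leq 2^{1-2a}\left((\ol yz+\ol qp)^{2a}-|\ol yz-\ol qp|^{2a}\right).
	\end{equation}
\end{theorem}
The proof is given in Appendix \ref{app:collinear}. For all values of $\ol yz$ and $\ol qp$, equality is attained by four points of the real line, see Appendix \ref{app:optimal}.

\begin{corollary}[Power transform metric]\label{cor:snowflake}
	Under the assumptions of Theorem \ref{thm:power},
	\begin{equation*}
		\ol yq^{2a}-\ol yp^{2a}-\ol zq^{2a}+\ol zp^{2a}\leq 2\,\ol yz^{a}\,\ol qp^{a}\,.
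	\end{equation*}
	Hence, if all quadruples of $(\mc Q,d)$ satisfy the nice quadruple inequality, then so do all quadruples of $(\mc Q,d^a)$.
\end{corollary}
This is also proved in Appendix \ref{app:collinear}.

\subsection{Relation to Ptolemy's Inequality}\label{ssec:ptolemy}
Consider four points with the distances
\begin{equation*}
	\ol yz=\ol qp=2\,,\qquad \ol yq=\ol zp=6\,,\qquad \ol yp=7\,,\qquad \ol zq=4\,.
\end{equation*}
The four triangles have side lengths $(2,4,6)$ or $(2,6,7)$, so this is a metric space. Inequality \eqref{eq:nice} reads $7\leq8$. Thus, our theorems apply. But Ptolemy's inequality $\ol yq\,\ol zp\leq\ol yp\,\ol zq+\ol yz\,\ol qp$ fails, as $36>32$. Its averaged form
\begin{equation*}
	(\ol yq+\ol zp)^2\leq(\ol yp+\ol zq)^2+4\,\ol yz\,\ol qp\,,
\end{equation*}
which is the second hypothesis in \cite[Theorem 3.1]{Sch26a}, fails too, as $144>137$.

The example also shows why we do not decompose powers into Huber functions. With $\tau(x)=x^{2a}$, inequality \eqref{eq:power} is
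\begin{equation}\label{eq:tau}
	\tau(\ol yq)-\tau(\ol yp)-\tau(\ol zq)+\tau(\ol zp)\leq 2\,\ol qp\,\tau'\!\left(\tfrac12\ol yz\right).
\end{equation}
This is linear in $\tau$, so one might try to prove it for each Huber function and then integrate. However, for the points above and $\tau(x)=x^2-\max(x-5,0)^2$, the left hand side is $9$ and the right hand side is $8$.

\section{Further Research}\label{sec:further}
Among the nondecreasing convex functions with concave derivative, those for which \eqref{eq:nice} implies \eqref{eq:tau} form a convex cone. It contains the powers with exponent in $[1,2]$, but not every Huber function. We do not know a description of this cone.

\appendix
\section{Proof of the Power Inequality, Theorem \ref{thm:power}}\label{app:power}
\subsection{Arithmetic Form}\label{app:arith}
All integrals are oriented, i.e., $\int_b^c=-\int_c^b$, and $x^0:=1$.
\begin{lemma}\label{lmm:arith}
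	Let $s\in[0,1]$, $v\in(0,1]$, and $b_1,b_2,c_1,c_2\geq0$. Assume
	\begin{gather}
		|c_1-b_1|\leq v\,,\qquad |c_2-b_2|\leq v\,,\qquad b_1\leq c_2+1\,,\qquad b_2\leq c_1+1\,,\label{eq:tri}\\
		\int_{b_1}^{c_1}x\dl x+\int_{b_2}^{c_2}x\dl x\leq v\,.\label{eq:moment}
	\end{gather}
	Then
	\begin{equation*}
		T:=\int_{b_1}^{c_1}x^{1-s}\dl x+\int_{b_2}^{c_2}x^{1-s}\dl x\leq 2^s v\,.
	\end{equation*}
\end{lemma}

\begin{proof}[Lemma \ref{lmm:arith} implies Theorem \ref{thm:power}]
	If $y=z$ or $q=p$, the left hand side of \eqref{eq:power} is zero, so we exclude these cases. Exchanging $(y,z)$ with $(q,p)$ changes neither \eqref{eq:nice} nor the left hand side of \eqref{eq:power}. As $2a-1\leq1$, the right hand side of \eqref{eq:power} is smallest in the labeling with $\ol qp\leq\ol yz$, so it suffices to treat that one. Both inequalities are homogeneous in $d$. Hence, we may assume $\ol yz=1$ and $v:=\ol qp\in(0,1]$. Set
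	\begin{equation*}
		s:=2-2a\,,\qquad (b_1,c_1):=(\ol yp,\ol yq)\,,\qquad (b_2,c_2):=(\ol zq,\ol zp)\,.
	\end{equation*}
	Then \eqref{eq:tri} holds by the triangle inequality, and \eqref{eq:moment} is \eqref{eq:nice} divided by $2$. The left hand side of \eqref{eq:power} equals $2aT$, and the right hand side equals $2a\,2^sv$.
\end{proof}

\subsection{The Two Cases}\label{app:cases}
\begin{proof}[Proof of Lemma \ref{lmm:arith}]
	Call the interval between $b_i$ and $c_i$ \textit{rising} if $b_i<c_i$, and \textit{falling} if $b_i>c_i$. If there is no rising interval, then $T\leq0$. Otherwise, sum over the rising intervals to define
	\begin{equation*}
		\ell:=\sum_{i\colon b_i<c_i}(c_i-b_i)\in(0,2v]\,,\qquad
		M:=\sum_{i\colon b_i<c_i}\int_{b_i}^{c_i}x\dl x\,.
	\end{equation*}

	\noindent\underline{Case 1: $M\leq v$.}
	A falling interval contributes negatively to $T$ and can be dropped. Jensen's inequality for the concave function $x^{1-s}$ gives
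	\begin{equation*}
		T\leq\ell\left(\frac M\ell\right)^{1-s}=\ell^sM^{1-s}\leq(2v)^sv^{1-s}=2^sv\,.
	\end{equation*}

	\noindent\underline{Case 2: $M>v$.}
	Now \eqref{eq:moment} forces one interval, $J$, to be falling. The other one, $I$, is rising. It has length $\ell\leq v\leq1$ and midpoint $m=M/\ell>1$. Set $t:=m+\frac32$. By the last two conditions in \eqref{eq:tri},
	\begin{equation*}
		\max J\leq\max I+1=m+\tfrac\ell2+1\leq t\,.
	\end{equation*}
	So both intervals lie in $[0,t]$. For $x\in[0,t]$, we have
	\begin{equation*}
		x\leq t^sx^{1-s}\leq x+s(t-x)\,,
	\end{equation*}
	where the upper bound is the weighted inequality of arithmetic and geometric means. We use the upper bound on $I$ and the lower bound on $J$. With \eqref{eq:moment}, this yields
	\begin{equation*}
		t^s\,T\leq\int_Ix\dl x-\int_Jx\dl x+s\int_I(t-x)\dl x\leq v+\tfrac32s\ell\leq\euler^{3s/2}\,v\leq5^sv\,,
	\end{equation*}
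	because $\ell\leq v$ and $\euler^3<25$. As $t>\frac52$, we conclude that $T\leq2^sv$.
\end{proof}

\section{Proofs of Theorem \ref{thm:collinear} and Corollary \ref{cor:snowflake}}\label{app:collinear}
\begin{proof}[Proof of Theorem \ref{thm:collinear}]
	The right hand side of \eqref{eq:collinear} is nonnegative, symmetric in $\ol yz$ and $\ol qp$, and homogeneous of degree $2a$. Thus, we can normalize as in Appendix \ref{app:arith}. With $K:=[\frac{1-v}2,\frac{1+v}2]$, the claim becomes
	\begin{equation*}
		T\leq2\int_Kx^{1-s}\dl x=\frac{\varphi(v)}a\,,\qquad\text{where}\qquad
		\varphi(v):=\left(\frac{1+v}2\right)^{2a}-\left(\frac{1-v}2\right)^{2a}.
	\end{equation*}
	This is clear if no interval is rising. Otherwise, we keep the notation and the cases of Appendix \ref{app:cases}.

	\medskip
	\noindent\underline{Case 1: $M\leq v$.}
	Choose $\lambda,\mu\in\R$ such that $f(x):=x^{1-s}-\lambda x-\mu$ vanishes at both ends of $K$. By concavity, $f\geq0$ on $K$ and $f\leq0$ on the rest of $[0,\infty)$. Hence, the integral of $f$ over a rising interval is at most $\int_Kf\dl x$, and this number is nonnegative. Moreover, $\lambda\geq0$ as $x^{1-s}$ is nondecreasing, and $\mu\geq0$ as $f(0)\leq0$. Dropping a falling interval, if there is one, we obtain
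	\begin{equation*}
		T\leq\lambda M+\mu\ell+2\int_Kf\dl x\leq\lambda v+2\mu v+2\int_Kf\dl x=2\int_Kx^{1-s}\dl x\,,
	\end{equation*}
	since $K$ has length $v$ and midpoint $\frac12$.

	\medskip
	\noindent\underline{Case 2: $M>v$.}
	By \eqref{eq:moment}, $\int_Jx\dl x\geq\ell m-v>0$. Jensen's inequality on $I$ and $x^{1-s}\geq t^{-s}x$ on $J$ give
	\begin{equation*}
		T\leq\ell m^{1-s}-t^{-s}(\ell m-v)\,.
	\end{equation*}
	Multiply by $m^s$ and use Bernoulli's inequality $(m/t)^s=(1+\frac3{2m})^{-s}\geq1-\frac{3s}{2m}$. Then
	\begin{equation*}
		m^s\,T\leq v+\frac{3s}2\left(\ell-\frac vm\right)\leq v\exp\left(\frac{3s}2\left(1-\frac1m\right)\right)\leq v\,\euler^{s/2}m^s\,,
	\end{equation*}
	where the last step uses $1-\frac1m\leq\min(1,\log m)$. Therefore, $T\leq v\,\euler^{1-a}\leq v/a$. It remains to see that $v\leq\varphi(v)$. On $(0,1)$,
	\begin{equation*}
		\varphi''(v)=\frac{a(2a-1)}2\left(\left(\frac{1+v}2\right)^{2a-2}-\left(\frac{1-v}2\right)^{2a-2}\right)\leq0\,.
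	\end{equation*}
	So $\varphi$ is concave on $[0,1]$ with $\varphi(0)=0$ and $\varphi(1)=1$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:snowflake}]
	Let $u:=\ol yz$ and $v:=\ol qp$. As $x\mapsto x^a$ is subadditive,
	\begin{equation*}
		(u+v)^{2a}-|u-v|^{2a}\leq\left((u+v)^2-(u-v)^2\right)^a=2^{2a}u^av^a\,.
	\end{equation*}
	Insert this into \eqref{eq:collinear}.
\end{proof}

\section{Optimality}\label{app:optimal}
For $u,v\geq0$, take the points $y=-\frac u2$, $z=\frac u2$, $q=\frac v2$, $p=-\frac v2$ in $\R$. Then
\begin{equation*}
	\ol yz=u\,,\qquad\ol qp=v\,,\qquad\ol yq=\ol zp=\frac{u+v}2\,,\qquad\ol yp=\ol zq=\frac{|u-v|}2\,.
\end{equation*}
Both \eqref{eq:nice} and \eqref{eq:collinear} are equalities. For $u=1$ and $v\in(0,1]$, the left hand side of \eqref{eq:power} divided by $\ol yz^{2a-1}\,\ol qp$ is
\begin{equation*}
	2^{1-2a}\,\frac{(1+v)^{2a}-(1-v)^{2a}}v\xrightarrow{v\searrow0}8a2^{-2a}\,.
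\end{equation*}
This recovers the fact, shown in \cite[Appendix E]{Sch19}, that the constant in Theorem \ref{thm:power} cannot be lowered.

\end{document}
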